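\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\THETA}{\varTheta}
\newcommand{\TTW}{\mathbf T}
\newcommand{\UU}{\mathbf U}
\newcommand{\VV}{\mathbf V}
\DeclareMathOperator{\mex}{mex}
\newcommand{\seqnum}[1]{\href{https://oeis.org/#1}{\underline{#1}}}

\title{\bf Erasing a letter: a short proof of the\\ queens-in-exile theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When non-attacking queens are placed greedily along a square spiral, their
positions are described by four interlocking integer sequences. Dekking, Shallit
and Sloane proved that the first differences of all four are codings of the
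Tribonacci word. We give a self-contained proof about a page long. It uses the
two binary words obtained by erasing the $c$'s or the $b$'s from the Tribonacci
word, and comes down to inspecting twelve words of length at most five. It needs
no numeration system, estimates or computer calculation.

\bigskip\noindent\textbf{Keywords:}
Tribonacci word, greedy queens, complementary sequences, erasing morphism
\end{abstract}

\section{The exiled queens revisited}\label{SecIntro}

A procession of chess queens sets out from the center of an infinite board along
a square spiral. Each stops at the first empty cell that none of her predecessors
attacks. Where do they end up?

The first stays at the origin. The others settle in groups of four, the $n$th
group occupying a cell $(X_n,Y_n)$ and its images under quarter-turns. The
coordinates are found by setting $X_0=Y_0=M_0=P_0=0$ and, for $n\ge1$,
\begin{equation}\label{EqRec}
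\begin{aligned}
X_n&=\mex\{X_i,Y_i: 0\le i<n\}, &\qquad Y_n&=X_n+M_n,\\
M_n&=\mex\{M_i,P_i: 0\le i<n\}, &\qquad P_n&=X_n+Y_n,
\end{aligned}
\end{equation}
where $\mex S$ is the least nonnegative integer outside $S$. These are sequences
\seqnum{A140100}--\seqnum{A140103} in \cite{OEIS}; see Table~\ref{TabXYMP}.

\begin{table}[htb]
\caption{The sequences defined by \eqref{EqRec}.}\label{TabXYMP}
\[
\begin{array}{|c|rrrrrrrrrrrr|}
\hline
n  &0&1&2&3&4&5&6&7&8&9&10&11\\
\hline
X_n&0&1&3&4&6&7&9&10&12&14&15&17\\
Y_n&0&2&5&8&11&13&16&19&22&25&28&31\\
\hline
M_n&0&1&2&4&5&6&7&9&10&11&13&14\\
P_n&0&3&8&12&17&20&25&29&34&39&43&48\\
\hline
\end{array}
\]
\end{table}

The main theorem of Dekking, Shallit and Sloane \cite[Theorem~20]{DSS} solves
this recurrence. It says that the four difference sequences are codings of one
ternary word, their ``theme song'', which is the Tribonacci word $\TTW$ with a
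letter added in front. Our aim is to prove this as directly as possible.

Section~\ref{SecTheme} introduces the two words, and Section~\ref{SecMain} proves
the main theorem, Theorem~\ref{ThMain}. The idea is that \eqref{EqRec} asks for
two pairs of complementary sequences satisfying two linear relations. If the
pairs are taken to be the letter positions in two binary words, they are
complementary automatically, and only the linear relations remain to be checked.
Section~\ref{SecBoard}, which the proof does not use, explains why \eqref{EqRec}
describes the queens.

\vspace*{.15in}
\noindent{\bf Historical remarks.}
The recurrence is due to Paul Hanna (2008; see \cite{DSS}). There are three
earlier approaches to solving it. The proof in \cite{DSS} repeatedly lengthens
an initial segment on which the theorem holds, controlling its growth by
estimates that come from the Tribonacci numeration system. Fokkink and Rust
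\cite{FR}, who met \eqref{EqRec} in their game Splythoff Nim, study the letter
positions in the $k$-bonacci words, and prove through a series of lemmas that the
associated difference and double-difference tables partition the positive
integers. (For $\TTW$, the first of these partitions goes back to Duch\^ene and
Rigo \cite[Corollary~3.6]{DR}.) Shallit \cite{Sh} guesses automata with $27$ and
$30$ states for $X_n$ and $Y_n$, and verifies them with the theorem-prover
\texttt{Walnut}. Like the last two approaches, ours starts from candidate
sequences and checks the recurrence.

The two binary words are not new. Fokkink and Rust \cite{FR} showed that erasing
the $c$'s from $\TTW$ gives a word encoding $(X_n,Y_n)$. Fokkink, Ortega and Rust
\cite[Theorem~2]{FOR} showed that erasing the $b$'s gives one encoding
$(M_n,P_n)$. Both facts are deduced there from the solution of \eqref{EqRec},
using the first and third rows of Table~\ref{TabBlocks} below; the second fact
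also receives a \texttt{Walnut} proof. What we add is the observation that, with
the second and fourth rows of that table, the erased words themselves solve the
recurrence. The work of proving complementarity then disappears.

\vspace*{.15in}
\noindent{\bf Notation.}
We write $|w|$ for the length of a word $w$, and count positions within a word
from $1$. For a sequence $\{s_n:n\ge0\}$, the sequence $\{s_{n+1}-s_n:n\ge0\}$ is
denoted by $\{\Delta s\}$. A morphism is a map on words that respects
concatenation, and it may send a letter to the empty word. References to
\cite{DSS,FOR,FR,Sh} are to the arXiv versions.

\section{The Tribonacci word and the theme song}\label{SecTheme}

The Tribonacci morphism $\tau$, its square and its cube are
\begin{equation}\label{EqTau}
\begin{array}{llll}
\tau:   & a\to ab,      & b\to ac,     & c\to a,\\
\tau^2: & a\to abac,    & b\to aba,    & c\to ab,\\
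\tau^3: & a\to abacaba, & b\to abacab, & c\to abac.
\end{array}
\end{equation}
All three fix the \emph{Tribonacci word}
\[
\TTW=t_1t_2t_3\cdots=\lim_{k\to\infty}\tau^k(a)=abacabaabacababac\cdots.
\]
The \emph{theme song} is the fixed point $\THETA=\lim_{k\to\infty}\theta^k(c)$ of
\[
\theta:\quad a\to cabaaba,\quad b\to cababa,\quad c\to caba,
\]
and $\THETA(\alpha,\beta,\gamma)$ is the sequence obtained from it by writing
$\alpha,\beta,\gamma$ for $a,b,c$. Put $t_0=c$. The first lemma is
\cite[Theorem~2]{DSS}, and the identity used to prove it comes from there too.

\begin{lemma}\label{LemTheme}
$\THETA=c\,\TTW=t_0t_1t_2\cdots$.
\end{lemma}

\begin{proof}
The identity $aba\,\theta(w)=\tau^3(w)\,aba$ holds for $w=a,b,c$, hence for every
finite word $w$. Taking longer and longer prefixes of $\TTW$ gives
$aba\,\theta(\TTW)=\TTW$. Thus $\theta(c\,\TTW)=caba\,\theta(\TTW)=c\,\TTW$, and
so $c\,\TTW$ begins with $\theta^k(c)$ for every $k$.
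\end{proof}

The second lemma is a familiar way of locating letters; it is applied to powers
of $\tau$ in \cite{FR}, for example.

\begin{lemma}\label{LemBlocks}
Let $h$ be a morphism, and suppose that a letter $e$ occurs exactly once in each
of $h(a)$, $h(b)$, $h(c)$, always at position $|h(c)|$. Let $s_n$ be the position
of the $n$th $e$ in $h(\TTW)$, and let $s_0=0$. Then
\[
\{\Delta s\}=\THETA\bigl(|h(a)|,|h(b)|,|h(c)|\bigr).
\]
\end{lemma}

\begin{proof}
The $n$th $e$ in $h(t_1)h(t_2)\cdots$ lies in the block $h(t_n)$, so for $n\ge1$
\[
s_n=|h(t_1\cdots t_{n-1})|+|h(c)|=|h(t_0t_1\cdots t_{n-1})|.
\]
Hence $s_{n+1}-s_n=|h(t_n)|$ for all $n\ge0$, and Lemma~\ref{LemTheme} applies.
\end{proof}

\section{The main theorem}\label{SecMain}

\begin{theorem}[Dekking, Shallit and Sloane]\label{ThMain}
The sequences defined by \eqref{EqRec} satisfy
\begin{align*}
\{\Delta X\}&=\THETA(2,1,1), & \{\Delta Y\}&=\THETA(3,3,2),\\
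\{\Delta M\}&=\THETA(1,2,1), & \{\Delta P\}&=\THETA(5,4,3).
\end{align*}
\end{theorem}

\begin{proof}
Let $\UU$ be $\TTW$ with every $c$ erased, and let $\VV$ be $\TTW$ with every $b$
erased:
\[
\UU=abaabaabaababa\cdots,\qquad \VV=aacaaaacaaac\cdots.
\]
Let $x_n$ and $y_n$ be the positions of the $n$th $a$ and the $n$th $b$ in $\UU$.
Let $m_n$ and $p_n$ be the positions of the $n$th $a$ and the $n$th $c$ in $\VV$.
Put $x_0=y_0=m_0=p_0=0$. Since \eqref{EqRec} determines its solution uniquely, it
is enough to show that these four sequences have the stated differences and
satisfy \eqref{EqRec}.

\begin{table}[htb]
\caption{Four morphisms $h$, read off from \eqref{EqTau}. The letter being
located is underlined.}\label{TabBlocks}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|c|lll|c|}
\hline
 & h & h(\TTW) & h(a) & h(b) & h(c) & \text{lengths}\\
\hline
x & \tau,\text{ then erase }c   & \UU & \underline{a}b     & \underline{a}     & \underline{a}   & 2,1,1\\
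y & \tau^2,\text{ then erase }c & \UU & a\underline{b}a    & a\underline{b}a   & a\underline{b}  & 3,3,2\\
\hline
m & \tau,\text{ then erase }b   & \VV & \underline{a}      & \underline{a}c    & \underline{a}   & 1,2,1\\
p & \tau^3,\text{ then erase }b & \VV & aa\underline{c}aa  & aa\underline{c}a  & aa\underline{c} & 5,4,3\\
\hline
\end{array}
\]
\end{table}

Every power of $\tau$ fixes $\TTW$, so the morphisms in Table~\ref{TabBlocks}
send $\TTW$ to $\UU$ or $\VV$, as shown. In each row the underlined letter occurs
exactly once in each block, at position $|h(c)|$. By Lemma~\ref{LemBlocks},
\begin{align*}
\{\Delta x\}&=\THETA(2,1,1), & \{\Delta y\}&=\THETA(3,3,2),\\
\{\Delta m\}&=\THETA(1,2,1), & \{\Delta p\}&=\THETA(5,4,3).
\end{align*}
Now $(3,3,2)=(2,1,1)+(1,2,1)$ and $(5,4,3)=(2,1,1)+(3,3,2)$. Summing the
differences therefore gives
\[
y_n=x_n+m_n,\qquad p_n=x_n+y_n .
\]
In particular $x_n<y_n$ and $m_n<p_n$ for $n\ge1$.

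Finally, let $n\ge1$. Each position of $\UU$ holds either an $a$ or a $b$. So the
nonnegative integers missing from $\{x_i,y_i:0\le i<n\}$ are exactly the $x_i$
and $y_i$ with $i\ge n$, and the least of these is $x_n$. The same argument for
$\VV$ gives $m_n=\mex\{m_i,p_i:0\le i<n\}$. Thus \eqref{EqRec} holds.
\end{proof}

\vspace*{.1in}
\noindent{\bf Remarks.}

\noindent(i) The proof shows that $(X_n,Y_n,M_n,P_n)=(x_n,y_n,m_n,p_n)$, so it
also establishes the two descriptions by erased words given in \cite{FR} and
\cite{FOR}.

\smallskip
\noindent(ii) Let $A_n,B_n,C_n$ be the positions of the $n$th $a$, $b$, $c$ in
$\TTW$, with $A_0=B_0=C_0=0$. Lemma~\ref{LemBlocks}, applied to the three rows of
\eqref{EqTau} with nothing erased, gives their known \cite{DR} differences
$\THETA(2,2,1)$, $\THETA(4,3,2)$, $\THETA(7,6,4)$. Comparing these with
Theorem~\ref{ThMain}, we recover \cite[Corollary~21]{DSS}:
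\[
X_n=B_n-A_n,\quad Y_n=C_n-B_n,\quad M_n=C_n-2B_n+A_n,\quad P_n=C_n-A_n .
\]

\noindent(iii) In a fixed point of a primitive morphism, the letter frequencies
exist and form the normalized Perron eigenvector of the incidence matrix
\cite[Chapter~8]{AS}. For $\TTW$ they are $\psi^{-1},\psi^{-2},\psi^{-3}$, where
$\psi=1.839\ldots$ is the real solution of $\psi^3=\psi^2+\psi+1$. So
Theorem~\ref{ThMain} gives
\[
X_n/n\to1+\psi^{-1},\qquad M_n/n\to1+\psi^{-2},\qquad
Y_n/n\to2+\psi^{-1}+\psi^{-2}=1+\psi .
\]
Hence $Y_n/X_n\to\psi$, the slope found in \cite{DSS}.

\section{Back to the chessboard}\label{SecBoard}

For completeness we prove the link between \eqref{EqRec} and the queens, which is
due to Hanna and appears as \cite[Theorem~1]{DSS}. The argument follows the one
given there.

The spiral visits the cells $(u,v)\in\ZZ\times\ZZ$ in shells
$\max(|u|,|v|)=k$, for $k=0,1,2,\ldots\,$. We orient the axes so that shell
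$k\ge1$ begins with $(k-1,k),(k-2,k),\ldots,(-k,k)$. Put
\[
Q_n=\{(X_n,Y_n),\,(-Y_n,X_n),\,(-X_n,-Y_n),\,(Y_n,-X_n)\}.
\]

\begin{theorem}
The queens occupy exactly the cells of $Q_0\cup Q_1\cup Q_2\cup\cdots$.
\end{theorem}

\begin{proof}
On $Q_i$, each of $u$ and $v$ takes the values $\pm X_i,\pm Y_i$, and each of
$u+v$ and $u-v$ takes the values $\pm M_i,\pm P_i$. For $i\ge1$ these are four
distinct values in each case, so queens on $Q_i$ do not attack one another.

The first queen fills $Q_0$. Suppose that the queens placed so far fill
$Q_0,\ldots,Q_{n-1}$. For a cell $(u,v)$, let $r=\min(|u|,|v|)$ and
$s=\max(|u|,|v|)$. The cell is available (empty and not attacked) if and only if
\[
r,\ s\notin\{X_i,Y_i:i<n\}\quad\text{and}\quad
s-r,\ s+r\notin\{M_i,P_i:i<n\}.
\]
This forces $r\ge X_n$ and $s-r\ge M_n$. Hence $s\ge Y_n$, with equality only if
$r=X_n$. Conversely, the eight cells with $(r,s)=(X_n,Y_n)$ are available,
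because by Remark~(i) the numbers $X_i,Y_i$ $(i\ge1)$ are positive and all
distinct, as are the numbers $M_i,P_i$ $(i\ge1)$. The spiral reaches $(X_n,Y_n)$
first among the eight. A queen there attacks the four mirror images
$\pm(-X_n,Y_n)$ and $\pm(Y_n,X_n)$, so the next three queens complete $Q_n$.
\end{proof}

\end{document}
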